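# Frobenius sign separation without the Riemann hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,A'$ be abelian varieties over a number field with $\operatorname{Hom}(A,A')=0$. Bucur, Fité and Kedlaya found a prime at which their Frobenius traces have opposite signs, assuming the Mumford–Tate conjecture and the generalized Riemann hypothesis for several motivic $L$-functions. We prove that such a prime exists whenever $A$ and $A'$ are automorphic, with no further hypothesis, and we bound it effectively. We also show that a tempered self-dual cuspidal representation of $\mathrm{GL}_n$, for any $n$, is determined by the signs of its Hecke eigenvalues at primes. Two such representations are separated by a prime no larger than their Rankin–Selberg conductor, up to an $\varepsilon$-th power of their conductors. Both results follow from one inequality for the prime coefficients of an entire $L$-function.

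## 1. Introduction

### 1.1. Previous results

Let $A,A'$ be nonzero abelian varieties over a number field $F$, with dimensions $g,g'$ and absolute conductors $N,N'$. A prime $\mathfrak p$ of good reduction is *separating* if $a_{\mathfrak p}(A)\,a_{\mathfrak p}(A')<0$.

Suppose that $\operatorname{Hom}(A,A')=0$. Extending [CPS], Bucur, Fité and Kedlaya [BFK] obtain a separating prime of norm $O_{F,g,g'}(\log^2 2NN')$. They assume the Mumford–Tate conjecture. They also assume analytic continuation, the functional equation and the Riemann hypothesis for the constituents of $H^1(A)^{\otimes i}\otimes H^1(A')^{\otimes j}$, $1\le i,j\le2$.

The following results are known without a Riemann hypothesis.

* **Pairs on $\mathrm{GL}_2$.** Kowalski, Lau, Soundararajan and Wu [KLSW] show that signs at primes determine a classical newform. For geometrically non-isogenous non-CM elliptic curves over $\mathbb Q$, Thorner's effective joint Sato–Tate theorem [Th] gives a separating prime below $\exp(O(\log^2 NN'))$. These results use functorial lifts that are not available in higher rank.
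* **Pairs in higher rank.** For Siegel eigenforms $\Phi,\Psi$ of degree two, Gun, Kohnen and Paul [GKP] and Addanki [Ad] find primes with $\lambda_\Phi(p)\lambda_\Psi(p)<0$. They assume that $|\lambda_\Psi(p)|>c>0$ on a set of primes of density greater than $15/16$. Kumar, Meher and Shankhadhar [KMS] distinguish such forms unconditionally, using signs at all integers.
* **A single self-dual representation $\pi$.** Liu, Qu and Wu [LQW] find an *integer* $m\ll C(\pi)^{1+\varepsilon}$ with $\lambda_\pi(m)<0$, where $C(\pi)$ is the analytic conductor. Cho and Kim [CK], following Jin, bound the first such *prime* under the Ramanujan conjecture. For a Siegel eigenform of weight $k$, where $C(\pi)\asymp k^2$, their bound is $k^{7+\varepsilon}$. Paul and Saha [PS] improved it to $k^{5+\varepsilon}$.

The recently announced zero-free half-planes [OAI, Liu] concern Hecke characters of finite order and do not cover these $L$-functions.

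The obstacle in higher rank is the following. Rankin–Selberg theory shows that $\lambda_\pi(p)\lambda_{\pi'}(p)$ has mean zero. To deduce a sign change, the known methods need a lower bound for the mean of $\lambda_\pi(p)^2\lambda_{\pi'}(p)^2$. No such bound is known in general, since the two sequences might be concentrated on disjoint sets of primes. As far as I know, even the existence of one separating prime was open for general tempered pairs.

### 1.2. New results

Fix a prime $\ell$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Call $A$ *automorphic* if $H^1(A_{\overline F},\overline{\mathbb Q}_\ell)$ is a direct sum of representations $V_i$, each corresponding to a unitary cuspidal representation $\pi_i$ of $\mathrm{GL}_{\dim V_i}(\mathbb A_F)$. We use the unitary normalization and require the usual local–global compatibility at all places.

Examples include elliptic curves over $\mathbb Q$ and over real quadratic fields, abelian varieties of $\mathrm{GL}_2$-type over $\mathbb Q$, and products of automorphic varieties. By [BCGP], which relies on Arthur's classification, they also include a positive proportion of abelian surfaces over $\mathbb Q$.

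Let $L(s,A\otimes A')$ be the $L$-function of $H^1(A)\otimes H^1(A')$, normalized to have centre $1/2$.

**Theorem 1.** *Suppose that $\operatorname{Hom}_F(A,A')=0$ and that $A,A'$ are automorphic. Put $d=4gg'[F:\mathbb Q]$.*

1. *For every $\varepsilon>0$ there is a separating prime $\mathfrak p$ of degree one with*
$$\mathrm N\mathfrak p\ll_{d,\varepsilon}\big(|\Delta_F|^{4gg'}N^{2g'}N'^{\,2g}\big)^{1+\varepsilon}.$$
*The constant is effective.*
2. *The sum of $\mathrm N\mathfrak p^{-\sigma}$ over separating primes diverges for every $\sigma<\frac12+\frac1{2d}$.*

*For arbitrary $A,A'$, the same conclusions hold if the completion of the single function $L(s,A\otimes A')$ is entire of finite order and satisfies its expected functional equation.*

Next let $\pi,\pi'$ be unitary cuspidal representations of $\mathrm{GL}_n(\mathbb A_F)$ and $\mathrm{GL}_{n'}(\mathbb A_F)$. Analytic conductors include the appropriate power of the discriminant $|\Delta_F|$. "Tempered" means tempered at every place.

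**Theorem 2.** *Suppose that $\pi'\not\simeq\pi\otimes|\det|^{i\tau}$ for all real $\tau$, and that one of the following holds:*

* *(a) $\pi$ and $\pi'$ are tempered, with $F,n,n'$ arbitrary;*
* *(b) $F=\mathbb Q$ and $n=n'=2$;*
* *(c) $F=\mathbb Q$, $n\le4$, and $\pi'$ is tempered.*

*For $\varepsilon>0$ put $\mathcal C=C(\pi\times\tilde\pi')\,(C(\pi)C(\pi'))^{\varepsilon}$. Then there are primes $\mathfrak p,\mathfrak q$ of degree one, unramified for $\pi$ and $\pi'$, such that*
$$\lambda_\pi(\mathfrak p)\overline{\lambda_{\pi'}(\mathfrak p)}\notin[0,\infty),\qquad \mathrm N\mathfrak p\ll\mathcal C,$$
$$\operatorname{Re}\lambda_\pi(\mathfrak q)\overline{\lambda_{\pi'}(\mathfrak q)}<0,\qquad \mathrm N\mathfrak q\ll\mathcal C^2.$$
*The constants depend only on $n,n',[F:\mathbb Q]$ and $\varepsilon$. In particular, if $\pi$ and $\pi'$ are self-dual, then $\lambda_\pi(\mathfrak p)\lambda_{\pi'}(\mathfrak p)<0$.*

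Take $\pi'$ trivial and $\pi$ self-dual and nontrivial. In cases (a) and (c), the first prime with $\lambda_\pi(\mathfrak p)<0$ then has norm $\ll C(\pi)^{1+\varepsilon}$. This gives for primes the bound that [LQW] gives for integers. Cases (b) and (c) include Maass forms.

**Corollary 3.** *Let $\Phi,\Psi$ be cuspidal Siegel eigenforms for $\mathrm{Sp}_4(\mathbb Z)$, of weight at most $k$, that are not Saito–Kurokawa lifts. Then $\lambda_\Phi(p)<0$ for some prime $p\ll_\varepsilon k^{2+\varepsilon}$. If their spinor $L$-functions differ, then $\lambda_\Phi(p)\lambda_\Psi(p)<0$ for some prime $p\ll_\varepsilon k^{12+\varepsilon}$.*

These bounds are polynomial in the conductor, whereas the conditional bound of [BFK] is polylogarithmic. We do not prove that separating primes have positive density.

### 1.3. The main inequality

Fix an integer $d\ge1$, a number $0\le\theta<1/2$, and a function $K:(0,1)\to[0,\infty)$. Write $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. We consider a Dirichlet series $L(s)=\sum a(n)n^{-s}$ and a number $Q$ with the following properties.

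**(A1)** $L(s)=\prod_p\prod_{j=1}^d(1-\alpha_j(p)p^{-s})^{-1}$, and $\rho(p):=\max_j|\alpha_j(p)|\le p^\theta$.

**(A2)** There are $q\ge1$, $|\omega|=1$, and $\mu_1,\dots,\mu_d$ with $\operatorname{Re}\mu_j\ge-\theta$, such that
$$\Lambda(s)=q^{s/2}L(s)\prod_{j=1}^d\Gamma_{\mathbb R}(s+\mu_j)$$
is entire of finite order and $\Lambda(s)=\omega\overline{\Lambda(1-\bar s)}$. Moreover $Q\ge q\prod_j(3+|\mu_j|)$.

**(A3)** $\sum_p\rho(p)^2p^{-1-\eta}\le\eta\log Q+K(\eta)$ for all $0<\eta<1$.

If $\theta=0$, then (A3) is automatic, with $K(\eta)=\zeta(1+\eta)$.

Let $\delta(p)$ be the distance from $a(p)$ to $[0,\infty)$. For real $a(p)$, this is the negative part of $a(p)$.

**Theorem 4.** *Assume (A1)–(A3). For $\varepsilon>0$, $\sigma\ge1/2$ and $x\ge Q$,*
$$5\sum_{p\le x}\frac{\delta(p)}{p^\sigma}\ \ge\ \frac1{2d}\log\frac xQ-\Big(\sigma-\frac12+\varepsilon\Big)\log x-O_{d,\theta,K,\varepsilon}(1).$$
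*The constant is effective.*

Condition (A3) cannot be dropped. The function $L(2s-\frac12,\chi_{-4})$ satisfies (A1) and (A2) with $d=2$ and $\theta=1/4$, and all its prime coefficients vanish.

### 1.4. The method

Suppose that $\theta=0$ and $a(p)\ge0$ for all $p$. Up to a factor that converges absolutely for $\operatorname{Re}s>1/2$, as does its inverse, $L$ has nonnegative coefficients. Since $L$ is entire, Landau's theorem forces its Dirichlet series to converge absolutely in that half-plane. But the functional equation forces the abscissa of absolute convergence to be at least $\frac12+\frac1{2d}$, by results of Kaczorowski–Perelli and Raghunathan [Ra]. This contradiction uses no fourth moment.

We make both halves of this argument work using only the primes up to $Q^{1+\varepsilon}$. Section 3 replaces Landau's theorem by a self-improving estimate. It combines the functional equation with a squaring device due to Iwaniec [Iw], applied here near $\operatorname{Re}s=1/2$ rather than near $\operatorname{Re}s=1$. Section 4 proves a version of the lower bound that is uniform in the conductor and the gamma factors.

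## 2. A summation formula

Assume (A1)–(A3) throughout Sections 2–5. By (A1),
$$\sum_n|a(n)|n^{-2}\le\zeta(3/2)^d.\tag{1}$$
By (A2), $L$ is entire and $L(s)=\gamma(s)\overline{L(1-\bar s)}$, where
$$\gamma(s)=\omega q^{1/2-s}\prod_{j=1}^d\frac{\Gamma_{\mathbb R}(1-s+\bar\mu_j)}{\Gamma_{\mathbb R}(s+\mu_j)}.$$
Put $Q(t)=q\prod_j(3+|\mu_j+it|)$, so that $Q(t)\le Q(1+|t|)^d$. For $f\in C_c^\infty(0,\infty)$ define
$$\tilde f(s)=\int_0^\infty f(y)y^{s-1}\,dy,\qquad f^*(y)=\frac1{2\pi i}\int_{(1/2)}\tilde f(s)\gamma(s)y^{s-1}\,ds.$$

**Lemma 5.** *We have $\sum_n a(n)f(n)=\sum_n\overline{a(n)}f^*(n)$. For every integer $r\ge0$,*
$$f^*(y)\ll_{d,r}y^{-1/2-r}\int_{\mathbb R}\big|\tilde f(\tfrac12-r+it)\big|\,Q(t)^r\,dt.\tag{2}$$

*Proof.* Since $\theta<1/2$, the function $\gamma$ is holomorphic on $\operatorname{Re}s\le1/2$. By Stirling's formula and the Phragmén–Lindelöf principle, $\gamma$ and $L$ grow at most polynomially in vertical strips. The entire function $\tilde f$ decays faster than any power in such strips. This justifies the contour shifts below.

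Write
$$\sum a(n)f(n)=\frac1{2\pi i}\int_{(2)}\tilde f(s)L(s)\,ds.$$
Move the contour to $\operatorname{Re}s=-3/2$, apply the functional equation, and expand the absolutely convergent series. Moving each resulting integral back to $\operatorname{Re}s=1/2$ gives the identity.

For (2), move the integral defining $f^*$ to $\operatorname{Re}s=\frac12-r$. Put $z_j=\frac12+it+\mu_j$. Since $\Gamma_{\mathbb R}(z+2)=\frac z{2\pi}\Gamma_{\mathbb R}(z)$,
$$|\gamma(\tfrac12-r+it)|=q^r\prod_j\left|\frac{\Gamma_{\mathbb R}(z_j+r)}{\Gamma_{\mathbb R}(z_j-r)}\right|=q^r\prod_j\prod_{\nu=0}^{r-1}\frac{|z_j-r+2\nu|}{2\pi}\ll_{d,r}Q(t)^r.\qquad\square$$

In Sections 3 and 4 we fix $0<\eta<1/10$. Implied constants may depend on $d,\theta,K,\eta$. We assume that $x$ is sufficiently large in terms of these parameters, and that
$$Q\le x^{1-3\eta}.\tag{3}$$

## 3. Positivity makes the coefficients small

**Proposition 6.** *Let $\frac12+\eta\le\sigma\le\frac32$ and $E=\sum_{p\le x}\delta(p)p^{-\sigma}$. Then*
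$$\sum_{n\le x/2}\frac{|a(n)|}{\sqrt n}\ll e^{5E}x^{\sigma-1/2+8\eta}.$$

*Proof.* **Step 1: a nonnegative model for $a(n)$.** Choose $p_0=p_0(d,\theta)$ such that $dp^\theta\le\frac12\sqrt p$ for $p>p_0$. Define a completely multiplicative function $b\ge0$ by
$$b(p)=\begin{cases}\max(\operatorname{Re}a(p),0)&\text{if }p_0<p\le x,\\0&\text{otherwise.}\end{cases}$$
Thus $|a(p)-b(p)|=\delta(p)$ for $p_0<p\le x$. Put
$$H(s)=\prod_{p\le x}\frac{1-b(p)p^{-s}}{\prod_j(1-\alpha_j(p)p^{-s})},\qquad H(s)^{\pm1}=\sum_n h_\pm(n)n^{-s}.$$
With $*$ denoting Dirichlet convolution,
$$a(n)=(h_+*b)(n),\qquad b(n)=(h_-*a)(n)\qquad(n\le x).\tag{4}$$

The norm $\|\sum c(n)n^{-s}\|=\sum|c(n)|n^{-\sigma}$ is submultiplicative. Hence $\|H^{\pm1}\|\le\exp\|\log H\|$, where
$$\log H(s)=\sum_{p\le x}\sum_{\nu\ge1}\frac{\sum_j\alpha_j(p)^\nu-b(p)^\nu}{\nu p^{\nu s}}.$$
The terms with $\nu=1$ contribute at most $E+O(1)$ to $\|\log H\|$. For the other terms we use
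$$\rho(p)p^{-\sigma}\le2^{\theta-1/2}<1,\qquad b(p)p^{-\sigma}\le\tfrac12,\qquad b(p)\le d\rho(p).$$
These show that the terms with $\nu\ge2$ contribute at most $C_1\sum_p\rho(p)^2p^{-2\sigma}$, for some $C_1=C_1(d,\theta)\ge1$. By (A3) with $\eta/C_1$ in place of $\eta$, this is at most $\eta\log x+O(1)$. Therefore
$$\sum_n|h_\pm(n)|n^{-\sigma}\ll R,\qquad\text{where }R:=e^Ex^\eta.\tag{5}$$

Set $Y=Q^{1/2}x^\eta$. By (3), and since $x$ is large, $2Q^{1/2}\le Y$ and $Y^2\le x/2$. Define
$$P(y)=\sum_{n\le y}|a(n)|,\qquad B(y)=\sum_{n\le y}b(n),$$
$$M=\sup_{0<y\le Y}\frac{B(y)}{y^\sigma},\qquad M'=\sup_{0<y\le x/2}\frac{B(y)}{y^\sigma}.$$
Both suprema are finite and at least $1$. By (4), $P(y)\le\sum_m|h_+(m)|B(y/m)$ for $y\le x$. So (5) gives
$$P(y)\ll RMy^\sigma\quad(y\le Y),\qquad P(y)\ll RM'y^\sigma\quad(y\le x/2).\tag{6}$$

**Step 2: $M$ controls smooth sums of every length.** Fix a smooth function $w$ with values in $[0,1]$, supported in $[\frac14,2]$ and equal to $1$ on $[\frac12,1]$. We claim that
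$$S(Z):=\sum_n a(n)w(n/Z)\ll RMx^\eta Z^\sigma\qquad\text{for all }Z>0.\tag{7}$$

If $Z\le Q^{1/2}$, this follows from $|S(Z)|\le P(2Z)$ and (6).

If $Z>Q^{1/2}$, apply Lemma 5 to $f(y)=w(y/Z)$. Since $\tilde f(s)=Z^s\tilde w(s)$,
$$f^*(n)\ll_r\Big(\frac Zn\Big)^{1/2}\Big(\frac Q{nZ}\Big)^r\le\Big(\frac Zn\Big)^{1/2}\Big(\frac{Q^{1/2}}n\Big)^r.$$
For $n\le Y$ take $r=0$. By (6) and partial summation, these terms contribute
$$\ll Z^{1/2}RMY^{\sigma-1/2}\le RMx^\eta Z^\sigma.$$
Here we used $Y\le Zx^\eta$ and $\eta\le\sigma-\frac12\le1$. For $n>Y$ take $r=\lceil2/\eta\rceil$. By (1), these terms contribute $\ll Z^{1/2}Y^{3/2}x^{-\eta r}\le Z^{1/2}$. This proves (7).

**Step 3: positivity.** Let $0<y\le x/2$. Using $b\ge0$ and then (4), (5) and (7), we get
$$B(y)-B(y/2)\le\sum_n b(n)w(n/y)=\sum_m h_-(m)S(y/m)\ll R^2Mx^\eta y^\sigma.$$
Summing this over $y,y/2,y/4,\dots$ gives
$$M'\ll R^2x^\eta M.\tag{8}$$

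**Step 4: squaring.** Let $0<y\le Y$, so that $y^2\le x/2$. Complete multiplicativity, positivity and the divisor bound $\tau(n)\ll n^\eta$ give
$$B(y)^2=\sum_{m,n\le y}b(mn)\le\sum_{n\le y^2}\tau(n)b(n)\ll x^\eta M'y^{2\sigma}.$$
Thus $M^2\ll x^\eta M'$. Combining this with (8) gives $M\ll R^2x^{2\eta}$, and then $M'\ll R^4x^{3\eta}$. By (6),
$$P(y)\ll R^5x^{3\eta}y^\sigma=e^{5E}x^{8\eta}y^\sigma\qquad(y\le x/2).$$
Partial summation completes the proof. $\square$

## 4. The functional equation makes the coefficients large

**Proposition 7.** *We have*
$$\sum_{n\le x/2}\frac{|a(n)|}{\sqrt n}\gg\Big(\frac xQ\Big)^{1/(2d)}x^{-2\eta}.$$

*Proof.* Define $U$ by $QU^d=x^{1-\eta}$. By (3), $x^{2\eta/d}\le U\le x$, so $U$ is large. We construct a test function that detects only $a(1)=1$ and has a uniformly small transform.

**Step 1: a range in which $\gamma$ oscillates.** Put $m_j=3+|\mu_j|$, $m=\min_j m_j$ and $c=100d$. The $d+1$ open intervals
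$$(Umc^{2\nu},\,Umc^{2\nu+2}),\qquad 0\le\nu\le d,$$
are disjoint, so one of them contains no $m_j$. For that $\nu$ put $T=Umc^{2\nu+1}$. Then $U\le T\ll Um$. Each index $j$ is either *small*, meaning $m_j\le T/c$, or *large*, meaning $m_j\ge cT$. At least one index is small.

Let $z_j=\frac12+it+\mu_j$, which has positive real part. Then $\gamma(\frac12+it)=e^{i\phi(t)}$, where
$$\phi(t)=\arg\omega-t\log q-2\sum_j\operatorname{Im}\log\Gamma_{\mathbb R}(z_j).$$
Writing $\psi=\Gamma'/\Gamma$, we have $\phi''(t)=\frac12\sum_j\operatorname{Im}\psi'(z_j/2)$.

Let $T\le t\le3T$. If $j$ is small, then $|z_j-it|\le T/c$ and $|z_j|\ge T/2$, so
$$\Big|\frac1{z_j}-\frac1{it}\Big|\le\frac2{cT}.$$
If $j$ is large, then $|z_j|\ge cT-4-3T\ge cT/2$, so $|1/z_j|\le2/(cT)$.

For $\operatorname{Re}z>0$ and $|z|\ge1$ we have $\psi'(z)=1/z+O(|z|^{-2})$. Also $\operatorname{Im}\frac1{it}\le-\frac1{3T}$. As $T$ is large, it follows that
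$$\phi''(t)=\sum_j\operatorname{Im}\frac1{z_j}+O(T^{-2})\le-\frac1{3T}+\frac{2d}{cT}+O(T^{-2})\le-\frac1{4T}.$$
The second derivative test [Ti, Lemma 4.4] now gives, uniformly for $y>0$ and $T\le T'\le3T$,
$$\int_T^{T'}\gamma(\tfrac12+it)\,y^{it}\,dt\ll T^{1/2}.\tag{9}$$

**Step 2: the test function.** Fix $v\in C_c^\infty(-\frac12,\frac12)$ with $v(0)=1$, and put $V(z)=\int v(u)e^{zu}\,du$. The function $V$ and its derivative decay faster than any power in vertical strips. Let
$$\Delta=TU^{-\eta}\ge1,\qquad f(y)=y^{-1/2-2iT}v(\Delta\log y).$$
Then $f(1)=1$, and $f(n)=0$ for all integers $n\ge2$. Moreover
$$\tilde f(s)=\frac1\Delta V\Big(\frac{s-\frac12-2iT}\Delta\Big).$$
Lemma 5 gives
$$1=\sum_n\overline{a(n)}f^*(n).\tag{10}$$

We bound $f^*$ in two ways. First, the function $t\mapsto\tilde f(\frac12+it)$ has supremum and total variation $O(1/\Delta)$. By (9) and integration by parts, the range $T\le t\le3T$ contributes $O(y^{-1/2}T^{1/2}/\Delta)$ to $f^*(y)$. The remaining range contributes at most
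$$y^{-1/2}\int_{|u|>U^\eta}|V(iu)|\,du\ll y^{-1/2}U^{-1}.$$
Since $T\ge U$, we obtain
$$f^*(y)\ll y^{-1/2}U^{\eta-1/2}.\tag{11}$$

Second, substitute $t=2T+\Delta u$ in (2). We have $\Delta\le T\ll Um_j$ for every $j$, and therefore $Q(t)\ll QU^d(1+|u|)^d$. Hence
$$f^*(y)\ll_r y^{-1/2}\Big(\frac{QU^d}y\Big)^r=y^{-1/2}\Big(\frac{x^{1-\eta}}y\Big)^r.\tag{12}$$

**Step 3: conclusion.** Take $r=\lceil2/\eta\rceil$. By (1) and (12), the terms with $n>x/2$ in (10) contribute $O(x^{3/2-\eta r})=O(x^{-1/2})$. This is at most $1/2$ in absolute value for large $x$. Applying (11) to the remaining terms gives
$$\sum_{n\le x/2}\frac{|a(n)|}{\sqrt n}\gg U^{1/2-\eta}\ge\Big(\frac xQ\Big)^{1/(2d)}x^{-2\eta}.\qquad\square$$

## 5. Proof of the main inequality

*Proof of Theorem 4.* We may assume $\varepsilon<1$. Put $\eta=\varepsilon/11$. The left side of the inequality is nonnegative. So the inequality is trivial if $\sigma\ge1$, if $x$ is bounded, or if $Q>x^{1-3\eta}$.

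In the remaining case, apply Proposition 7, and apply Proposition 6 with $\sigma+\eta$ in place of $\sigma$. This gives
$$\Big(\frac xQ\Big)^{1/(2d)}\ll x^{\sigma-1/2+11\eta}\exp\Big(5\sum_{p\le x}\frac{\delta(p)}{p^{\sigma+\eta}}\Big).$$
Now use $p^{-\sigma-\eta}\le p^{-\sigma}$ and take logarithms. All constants in the argument are effective. $\square$

**Corollary 8.** *Assume (A1)–(A3).*

1. *Let $\varepsilon,\kappa>0$, and let $D\le Q^\kappa$ be a positive integer. There is a prime $p\nmid D$ with $a(p)\notin[0,\infty)$ and $p\ll_{d,\theta,K,\kappa,\varepsilon}Q^{1+\varepsilon}$.*
2. *If $\theta=0$, then the sum of $p^{-\sigma}$ over primes with $a(p)\notin[0,\infty)$ diverges for every $\sigma<\frac12+\frac1{2d}$.*

*Proof.* For the first part, take $x=CQ^{1+\varepsilon}$ with $C\ge1$. Then $x/Q\ge x^{\varepsilon/(1+\varepsilon)}$. Apply Theorem 4 with $\sigma=1/2$ and with $\varepsilon'=\varepsilon/(4d(1+\varepsilon))$ in place of $\varepsilon$. This gives
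$$\sum_{p\le x}\frac{\delta(p)}{\sqrt p}\ge\frac{\varepsilon'}5\log x-O(1).$$
The integer $D$ has $O_\kappa(\log x)$ prime factors. They contribute at most
$$d\sum_{p\mid D}p^{\theta-1/2}\ll(\log x)^{1/2+\theta}.$$
Since $\theta<1/2$, some prime $p\le x$ with $p\nmid D$ has $\delta(p)>0$, provided $C$ is large enough in terms of $d,\theta,K,\kappa,\varepsilon$.

For the second part, we may assume $\sigma\ge1/2$. Choose $0<\varepsilon<\frac12+\frac1{2d}-\sigma$, let $x\to\infty$ in Theorem 4, and use $\delta(p)\le d$. $\square$

## 6. Automorphic representations

We use the following standard facts about Rankin–Selberg $L$-functions [JPSS, MW, BH]. They are collected in [Ji, §2] and [Th, §3].

**(R1)** Unless $\pi'\simeq\pi\otimes|\det|^{i\tau}$ for some real $\tau$, the completion of $L(s,\pi\times\tilde\pi')$ is entire of order one and satisfies a functional equation as in (A2).

**(R2)** At a prime unramified for both representations, the local roots are the products $\alpha_{i,\pi}(\mathfrak p)\overline{\alpha_{j,\pi'}(\mathfrak p)}$. Suppose that $\pi,\pi'$ satisfy bounds $\vartheta,\vartheta'$ towards the Ramanujan conjecture at all places. Then all local roots have modulus at most $\mathrm N\mathfrak p^{\vartheta+\vartheta'}$, and all gamma shifts have real part at least $-\vartheta-\vartheta'$.

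**(R3)** The arithmetic conductor of $\pi\times\tilde\pi'$ divides $\mathfrak q_\pi^{n'}\mathfrak q_{\pi'}^{n}$, by a purely local inequality. Also $C(\pi\times\tilde\pi')\ll C(\pi)^{n'}C(\pi')^n$.

In (R2) one may take $\vartheta=0$ for tempered $\pi$, and $\vartheta=7/64$ for $n=2$ [BB]. In general one may take $\vartheta=\frac12-\frac1{n^2+1}$, by Luo–Rudnick–Sarnak and Müller–Speh.

For cases (b) and (c) we also use an estimate of Brumley ([Br]; see [Ji, §1]). Let $\Pi$ be a unitary cuspidal representation of $\mathrm{GL}_m(\mathbb A_{\mathbb Q})$ with $m\le4$, and put $\rho_\Pi(p)=\max_j|\alpha_{j,\Pi}(p)|$. Then for every $\eta>0$,
$$\prod_p\big(1+\rho_\Pi(p)^2p^{-1-\eta}\big)\ll_\eta C(\Pi)^\eta.$$
Take logarithms, use $u\le2\log(1+u)$ on $[0,1]$, and decrease $\eta$ if necessary. For all $\eta,\eta'>0$ we get
$$\sum_p\rho_\Pi(p)^2p^{-1-\eta}\le\eta'\log C(\Pi)+O_{\eta,\eta'}(1).\tag{13}$$

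*Proof of Theorem 2.* Let $L(s)=L(s,\pi\times\tilde\pi')$, $d=nn'[F:\mathbb Q]$ and $D=\mathrm N(\mathfrak q_\pi\mathfrak q_{\pi'})$.

If $\mathrm N\mathfrak p=p^e$, then $1-\beta\,\mathrm N\mathfrak p^{-s}$ splits into $e$ factors $1-\alpha p^{-s}$ with $|\alpha|=|\beta|^{1/e}$. Also $\Gamma_{\mathbb C}(s)=\Gamma_{\mathbb R}(s)\Gamma_{\mathbb R}(s+1)$. Thus (R1) and (R2) give (A1) and (A2), with $Q=c_d\,\mathcal C$ for a suitable constant $c_d\ge1$. In cases (a), (b), (c) we may take, respectively,
$$\theta=0,\qquad\theta=\tfrac7{32},\qquad\theta=\tfrac12-\tfrac1{17}.$$
Note that $D\le C(\pi)C(\pi')\le Q^{1/\varepsilon}$.

We now check (A3), with $K$ depending only on $d$ and $\varepsilon$. In case (a) it is automatic. In the other cases, the primes dividing $D$ contribute at most
$$\sum_{p\mid D}p^{2\theta-1}\ll(\log Q)^{2\theta},$$
which is at most $\frac\eta2\log Q+O(1)$. It remains to treat the primes $p\nmid D$.

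In case (c) we have $\rho(p)=\rho_\pi(p)$, and (13) applies directly.

In case (b) we have $\rho(p)^2\le\rho_\pi(p)^4+\rho_{\pi'}(p)^4$. If $\pi$ is dihedral, then $\rho_\pi(p)=1$. Otherwise the Gelbart–Jacquet lift $\operatorname{Ad}\pi$ is cuspidal on $\mathrm{GL}_3$, with $\rho_{\operatorname{Ad}\pi}(p)=\rho_\pi(p)^2$ and $\log C(\operatorname{Ad}\pi)\ll\log C(\pi)$. So (13) applies to $\operatorname{Ad}\pi$. The same holds for $\pi'$. This proves (A3).

For $p\nmid D$ we have
$$a(p)=\sum_{\mathrm N\mathfrak p=p}\lambda_\pi(\mathfrak p)\overline{\lambda_{\pi'}(\mathfrak p)}.$$
Corollary 8 gives such a prime $p\ll Q^{1+\varepsilon}$ with $a(p)\notin[0,\infty)$. At least one summand then lies outside $[0,\infty)$, and this gives $\mathfrak p$.

The function $L(s)\overline{L(\bar s)}$ satisfies (A1)–(A3) with $2d$ and $Q^2$ in place of $d$ and $Q$. Its coefficient at $p$ is $2\operatorname{Re}a(p)$. The same argument therefore gives $\mathfrak q$, with $\mathrm N\mathfrak q\ll Q^{2+2\varepsilon}$.

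By (R3), running the proof with a smaller $\varepsilon$ gives the stated bounds. Finally, self-dual unitary representations have real Hecke eigenvalues, which gives the last assertion. $\square$

*Proof of Corollary 3.* By [PSS], the spinor $L$-function of $\Phi$ is $L(s,\Pi_\Phi)$ for a self-dual cuspidal representation $\Pi_\Phi$ of $\mathrm{GL}_4(\mathbb A_{\mathbb Q})$ of level one. Its coefficient at $p$ is the normalized eigenvalue $\lambda_\Phi(p)$. It is tempered at all finite places by [We].

If $\Phi$ has weight $k_1$, the parameter of $\Pi_\Phi$ at infinity is the tempered parameter $I_1\oplus I_{2k_1-3}$, where $I_a=\operatorname{Ind}_{\mathbb C^\times}^{W_{\mathbb R}}(z/|z|)^a$. The parameter $I_a$ contributes a factor $\asymp(1+a)^2$ to the analytic conductor, and $I_a\otimes I_b=I_{a+b}\oplus I_{|a-b|}$. Hence $C(\Pi_\Phi)\ll k^2$ and $C(\Pi_\Phi\times\Pi_\Psi)\ll k^{12}$.

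Now apply Theorem 2(a) to the pairs $(\Pi_\Phi,1)$ and $(\Pi_\Phi,\Pi_\Psi)$. $\square$

## 7. Abelian varieties

*Proof of Theorem 1.* Let $L(s)=L(s,A\otimes A')$, viewed as an Euler product over $\mathbb Q$ of degree $d=4gg'[F:\mathbb Q]$. Three local facts hold for all $A,A'$.

* By the theorems of Weil and Grothendieck, the Weil–Deligne representations of $H^1(A)$ and $H^1(A')$ are pure. Their tensor product is therefore pure, so its normalized local roots have modulus at most $1$. This gives (A1) with $\theta=0$, and hence (A3).
* The tensor product has Hodge types $(2,0)$, $(1,1)$ and $(0,2)$. Its normalized gamma factor is therefore a product of $d$ factors $\Gamma_{\mathbb R}(s+\mu)$ with $\mu\in\{0,1,2\}$.
* By the local conductor inequality of [BH] and the local Langlands correspondence, its conductor satisfies $q\le|\Delta_F|^{4gg'}N^{2g'}N'^{\,2g}$.

Suppose that the completion of $L$ is entire of finite order and satisfies its functional equation. Then (A2) holds with
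$$Q=5^d\,|\Delta_F|^{4gg'}N^{2g'}N'^{\,2g}.$$
For $p\nmid NN'$ we have
$$a(p)=\frac1p\sum_{\mathrm N\mathfrak p=p}a_{\mathfrak p}(A)\,a_{\mathfrak p}(A')\in\mathbb R.$$
If $a(p)<0$, then some prime of norm $p$ is separating. Both conclusions now follow from Corollary 8 with $D=NN'$.

It remains to verify the analytic hypothesis when $A,A'$ are automorphic and $\operatorname{Hom}_F(A,A')=0$. Let $(V_i,\pi_i)$ and $(V'_j,\pi'_j)$ be as in the definition of automorphy. A polarization makes the normalized $H^1(A')$ self-dual. Hence
$$L(s,A\otimes A')=\prod_{i,j}L(s,\pi_i\times\tilde\pi'_j),$$
and the same holds for the completions. By (R1), it suffices to rule out an isomorphism $\pi'_j\simeq\pi_i\otimes|\det|^{i\tau}$.

Suppose there is one. At an infinite place, the parameters of both $\pi_i$ and $\pi'_j$ restrict on $\mathbb C^\times$ to sums of the characters $(z/|z|)^{\pm1}$. This forces $\tau=0$. Then $V_i$ and $V'_j$ have the same Frobenius traces at almost all primes. They are semisimple by Faltings, so they are isomorphic by the Chebotarev density theorem. Faltings's isogeny theorem now gives $\operatorname{Hom}_F(A,A')\ne0$, a contradiction. $\square$

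**Remark.** For infinitely many separating primes to exist, it is enough that the hypotheses of Theorem 1 hold over some finite extension $F'/F$. A prime of $F'$ of degree one has the same residue field as the prime of $F$ below it, and so gives the same Frobenius traces.
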